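\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\we}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathsf C}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\src}{\mathsf s}
\newcommand{\tgt}{\mathsf t}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
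\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hol}{hol}

\begin{document}

\title[Multiple Lie algebroids and local integration]{Multiple Lie algebroids,\\ matched tuples and local integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that decomposed $n$-fold Lie algebroids are equivalent to matched $n$-tuples, which for $n=2$ are matched pairs of $2$-term representations up to homotopy, and that the matching equations are exactly the conditions for integrability to a local $n$-fold Lie groupoid. Differentiation is an equivalence of categories for every $n$. We work out a double Lie algebroid over a point which comes from no global double Lie groupoid, although it comes from an LA-groupoid whose Lie algebroids are all integrable.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Differentiating a double Lie groupoid in both directions produces a double vector bundle with two Lie algebroid structures \cite{Mac92,Mac00}. Mackenzie expressed their compatibility as a Lie bialgebroid condition, and took this as the definition of a double Lie algebroid \cite{Mac11}. Voronov proved that the condition amounts to the commutation of two homological vector fields, and used this to define $n$-fold Lie algebroids \cite{Vor12}.

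Gracia-Saz, Jotz Lean, Mackenzie and Mehta then found an explicit form of the condition \cite{GJMM}. A linear splitting turns the two structures into $2$-term representations up to homotopy, or $2$-representations \cite{GM}. The main theorem of \cite{GJMM} says that one has a double Lie algebroid precisely when these satisfy nine equations (M1)--(M9), in which case they are called a matched pair. This description has led to bicrossproduct Lie $2$-algebroids \cite{Jotz}, to a classification in the transitive case \cite{JM}, and to an analogue for LA-groups \cite{Ang}. Meinrenken and Pike gave a version free of splittings, in terms of Weil algebras \cite{MP}.

These results do not tell us whether the equations are complete, that is, whether every solution comes from a double groupoid, at least near the units. For ordinary Lie algebroids the answer is yes \cite{CF}, and differentiation is an equivalence on germs \cite{CMS}. For double Lie algebroids, one of the two directions can be integrated whenever the corresponding Lie algebroid is integrable, and the result is an LA-groupoid \cite{MX,BCH16,BCH22}. The second direction has been integrated for Poisson groups \cite{LW}, under lifting hypotheses \cite{Ste07,Ste09}, and for certain LA-groups \cite{Ang}. Simply applying Lie's second theorem to the structure maps can fail \cite{Alv}, and \cite{Ang} records as open the question whether every LA-groupoid comes from a double Lie groupoid.

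Our main result, Theorem \ref{main}, strengthens the theorem of \cite{GJMM} in two ways. It holds for $n$-fold Lie algebroids with $n$ arbitrary, matched pairs being replaced by matched $n$-tuples. It also adds a third equivalent condition: the structure is the derivative of a local $n$-fold Lie groupoid. This local groupoid is unique, and all morphisms integrate. The passage to $n$-tuples is a fairly direct consequence of Voronov's work \cite{Vor05,Vor12}, and the feasibility of an $n$-fold theory is noted in \cite{MP}. The substance lies in the third condition, which to our knowledge is new already for $n=2$.

The word `local' cannot be dropped, even when no ordinary Lie algebroid is to blame. Theorem \ref{counter} gives a matched pair over a point which integrates to an LA-group with integrable Lie algebroids, but to no double Lie groupoid. The question above therefore has a negative answer, even for LA-groups whose top Lie algebroid is integrable. We do not give a general criterion for global integrability.

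We integrate one direction at a time, inside the category of graded manifolds with commuting homological vector fields. Groupoids in this setting go back to Mehta \cite{Meh}. We build the groupoid from its Maurer--Cartan form, as is done for $n=1$ in \cite{CMS}, using a universal property of the kind found in \cite{FS}. Producing flat forms by the flow of a vector field $[Q,\iota]$ is also a known device; compare \cite{SS}. What makes the induction work is that the universal property lifts the remaining homological vector fields as well.

The paper is arranged as follows. Section \ref{sect:background} sets up multiple Lie algebroids, local multiple groupoids and the Lie functor. Section \ref{sect:main} states the main theorem, recovers the case $n=2$, and treats the non-integrable example. The main theorem is proved in \S\ref{sect:proof}. That proof does not use any earlier theorem on local integration.

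\section{Background and definitions}\label{sect:background}

We write $[n]=\{1,\dots,n\}$. For $I\subseteq[n]$, the indicator vector of $I$ is $\we_I\in\N^n$, and $\we_i=\we_{\{i\}}$. All commutators are graded.

\subsection{Graded manifolds and multiple vector bundles}
An \textbf{$r$-graded manifold} $\cX$ is a manifold, called the \textbf{body}, with a sheaf of $\N^r$-graded supercommutative algebras which is locally freely generated over the smooth functions by finitely many coordinates of nonzero weight. The parity of an element of weight $\mu$ is that of $|\mu|=\mu_1+\dots+\mu_r$. Morphisms preserve weights. We call $\cX$ \textbf{multilinear} if the weights of its coordinates lie in $\{0,1\}^r$. Formulas involving `points' of graded manifolds refer to generalised points, that is, to morphisms into them.

We use the inverse function theorem for graded manifolds, and the following fact.
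\begin{enumerate}
\item[(ODE)] A system of ordinary differential equations which preserves weights, and depends on parameters in a graded manifold, has a unique solution with given initial values. The solution exists as long as that of the subsystem of weight zero.
\end{enumerate}
Indeed, once the unknowns of total weight less than $k$ are known, the equations for those of total weight $k>0$ are inhomogeneous linear.

An \textbf{$n$-fold vector bundle} over $M$ is a manifold $E$ with $n$ vector bundle structures $E\to E^i$, any two of which form a double vector bundle $(E;E^i,E^j;E^{ij})$. We call these the \textbf{top faces}; $M$ is the intersection of the zero sections. There always exists a \textbf{decomposition} \cite{GR,HJ}. This is an isomorphism of $E$ with a fibre product of vector bundles $E_I\to M$, $\emptyset\neq I\subseteq[n]$, in which the $i$th scalar multiplication scales the factors with $i\in I$. Give the linear functions on $E_I$ the weight $\we_I$. Morphisms of $n$-fold vector bundles are then the smooth maps which preserve weights, and they are polynomial along the fibres.

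The parity reversion $\Pi_i$ multiplies each coordinate with $i\in I$ formally by an odd symbol, and the $n$ symbols anticommute. Changing the order of the $\Pi_i$ changes the coordinates by the resulting signs. The functor $\Pi=\Pi_n\cdots\Pi_1$ identifies $n$-fold vector bundles with multilinear $n$-graded manifolds; see \cite{Vor12}.

\subsection{Multiple Lie algebroids}
A Lie algebroid structure on $E\to E^i$ is \textbf{linear} if it makes each top face $(E;E^i,E^j;E^{ij})$, $j\ne i$, a VB-algebroid.

\begin{definition}
An \textbf{$n$-fold Lie algebroid} is an $n$-fold vector bundle with a linear Lie algebroid structure on each $E\to E^i$, such that every top face is a double Lie algebroid in the sense of \cite{Mac11}. A morphism is a morphism of $n$-fold vector bundles which is a Lie algebroid morphism for each of the $n$ structures.
\end{definition}

This agrees with Voronov's definition, as we now recall.

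\begin{lemma}\label{dictionary}
Linear Lie algebroid structures on $E\to E^i$ correspond to vector fields $Q_i$ on $\Pi E$ of weight $\we_i$ with $[Q_i,Q_i]=0$. One such structure in each direction makes $E$ an $n$-fold Lie algebroid if and only if $[Q_i,Q_j]=0$ for all $i\neq j$. Morphisms correspond to morphisms of graded manifolds which intertwine the $Q_i$.
\end{lemma}

\begin{proof}
By \cite{Vai}, Lie algebroid structures on $E\to E^i$ are homological vector fields on $\Pi_iE$ of $i$th weight $1$, and their morphisms are the bundle maps intertwining these fields. The structure is linear exactly when all other weights of the field vanish. A vector field of $k$th weight zero is the same as a derivation of the module of functions that are linear in direction $k$. Hence $\Pi_k$ transports such fields bijectively, preserving commutators and the property of being intertwined by a morphism. This gives the first and last statements.

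By \cite[Theorem 1]{Vor12}, the top face in the directions $i,j$ is a double Lie algebroid if and only if the two fields commute on $\Pi_j\Pi_iE$. Applying the remaining $\Pi_k$ gives the second statement.
\end{proof}

\subsection{Local multiple Lie groupoids}\label{sub:local}
A \textbf{germ} is a graded manifold together with a closed embedded submanifold of its body, called the \textbf{support}. Morphisms of germs are germs, along the support, of morphisms that map support into support. They can be constructed locally, since a section of a sheaf over a closed subset of a manifold extends to a neighbourhood.

Let $\sQ_r$ be the category of germs of multilinear $r$-graded manifolds with vector fields $Q_1,\dots,Q_r$ of weights $\we_1,\dots,\we_r$, such that $[Q_i,Q_j]=0$ for all $i,j$. Thus $\sQ_0$ consists of germs of ordinary manifolds. By Lemma \ref{dictionary}, $n$-fold Lie algebroids are the objects of $\sQ_n$ whose support is the whole body.

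A \textbf{microbundle} is a pair of morphisms $q\colon\cY\to\cS$ and $u\colon\cS\to\cY$ such that $qu=\id$ and $u$ is bijective on supports. A morphism of microbundles is a pair of morphisms compatible with both $q$ and $u$. For graded germs, $q$ is a submersion along the support. Hence there are local coordinates $(z,y)$ with $q(z,y)=z$ and $u(z)=(z,0)$. In particular, microbundles in $\sQ_r$ can be pulled back along arbitrary morphisms, and the pullback is again a microbundle.

Let $\sC$ be a category whose objects have supports and in which microbundles can be pulled back in this way. We write $\Gpd(\sC)$ for the category of internal groupoids $\cG\rra\cF$ in $\sC$ whose unit map is bijective on supports. The fibre products in the axioms exist, because the source $\src$ and the target $\tgt$ are microbundle projections. The support of the groupoid is by definition that of $\cF$.

A microbundle in $\Gpd(\sC)$ is a microbundle on objects and on arrows. Its pullback can be formed separately on objects and on arrows, since limits commute with limits. So the construction can be iterated.

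\begin{definition}
A \textbf{local $n$-fold Lie groupoid} over $M$ is an object of $\Gpd^n(\sQ_0)$ whose lowest vertex is the manifold $M$, with support $M$.
\end{definition}

Explicitly, this is a cube of germs of manifolds $G_I$ along $M=G_\emptyset$, indexed by $I\subseteq[n]$. Each edge carries a local Lie groupoid structure, and the structure maps in each direction are morphisms for all the other directions. Every $n$-fold Lie groupoid has such a germ. No condition on multiple source maps is needed: the $n$ maps `unit after source' are commuting idempotents, and this makes the multiple source maps submersions along $M$.

\subsection{The Lie functor}\label{sub:lie}
For a microbundle $\cY\to\cS$ of $r$-graded germs, let $\sT\cY$ be the $(r+1)$-graded germ whose functions are the differential forms along the fibres. The last weight is the form degree. It has coordinates $(z,y,dy)$ and carries the fibrewise de Rham differential $d$.

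A fibre-preserving morphism $f$ induces $\sT f$. A projectable vector field $Z$ induces the Lie derivative $\sT Z$, which commutes with $d$. Thus a microbundle in $\sQ_r$ gives an object $\sT\cY$ of $\sQ_{r+1}$, with $Q_{r+1}=d$.

Let $\cG\rra\cF$ be in $\Gpd(\sQ_r)$, regarded as a microbundle by means of $\src$. Let $\Lie\cG$ be the restriction of $\sT\cG$ to the units. Right translation defines the Maurer--Cartan form
\[
\theta_\cG\colon\sT\cG\to\Lie\cG,\qquad X_g\mapsto X_g\,g^{-1}.
\]
The space $\cG_2$ of composable pairs is a microbundle over $\cG$, with projection $(g,h)\mapsto h$ and section $h\mapsto(1_{\tgt h},h)$. The multiplication $m$ and the projection $\pr_1$ are fibre-preserving maps $\cG_2\to\cG$.

The map $\theta_\cG^*$ identifies the functions on $\Lie\cG$ with the right-invariant forms, that is, those on which $(\sT m)^*$ and $(\sT\pr_1)^*$ agree. These forms are preserved by $d$ and by the $\sT Q_j$. Hence $\Lie\cG$ is an object of $\sQ_{r+1}$ in a unique way making $\theta_\cG$ a morphism. We obtain a functor
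\begin{equation}\label{onestep}
\Lie\colon\Gpd(\sQ_r)\to\sQ_{r+1}.
\end{equation}
It preserves supports, and the body of $\Lie\cG$ is that of $\cF$. It also preserves pullbacks of microbundles, as one sees in the coordinates $(z,y)$. Applying it $n$ times gives the \textbf{Lie functor}
\begin{equation}\label{chain}
\Gpd^n(\sQ_0)\to\Gpd^{n-1}(\sQ_1)\to\dots\to\sQ_n .
\end{equation}

In classical terms, each step takes the Lie algebroid of the top groupoid, and equips it with the tangent prolongations of the Lie algebroid structures already present. For $n=2$ this is Mackenzie's construction \cite{Mac00}; its graded form is studied in \cite{Meh}.

\section{Main theorem and examples}\label{sect:main}

We first define matched $n$-tuples and state the main result. We then explain how the matched pairs of \cite{GJMM} arise for $n=2$, and examine one matched pair in detail.

\subsection{Matched tuples and main result}
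Let $E_I\to M$, $\emptyset\ne I\subseteq[n]$, be vector bundles and put $L=\bigoplus_IE_I$. Sections of $E_I$ have parity $|I|$.

\begin{definition}\label{matched}
A \textbf{system of $i$-operations} consists of a bundle map $\rho_i\colon E_{\{i\}}\to TM$, extended by zero to $L$, and graded symmetric maps $\ell_i\colon\Gamma(L)^k\to\Gamma(L)$, $k\geq1$, with the following properties.
\begin{enumerate}
\item[(a)] On sections of $E_{I_1},\dots,E_{I_k}$, the map $\ell_i$ takes values in $\Gamma(E_K)$, where $\we_K=\we_{I_1}+\dots+\we_{I_k}-\we_i$. It vanishes if there is no such nonempty $K$.
\item[(b)] The maps are $C^\infty(M)$-multilinear for $k\neq2$. For $k=2$ they are $\mathbb R$-bilinear and $\ell_i(x,fy)=f\ell_i(x,y)+\rho_i(x)(f)\,y$.
\end{enumerate}
One such system for each $i\in[n]$ forms a \textbf{matched $n$-tuple} if, for all $i,j\in[n]$ and all homogeneous sections,
\begin{gather}
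\rho_i\ell_j(x)+\rho_j\ell_i(x)=0,\tag{T1}\\
\rho_i\ell_j(x,y)+\rho_j\ell_i(x,y)=[\rho_ix,\rho_jy]+[\rho_jx,\rho_iy],\tag{T2}\\
\sum_{\emptyset\neq J\subseteq[k]}\epsilon(J)\Bigl(\ell_i\bigl(\ell_j(x_J),x_{J^c}\bigr)+\ell_j\bigl(\ell_i(x_J),x_{J^c}\bigr)\Bigr)=0\qquad(k\geq1).\tag{T3}
\end{gather}
Here $x_J$ lists the $x_p$ with $p\in J$ in increasing order, and $\epsilon(J)$ is the Koszul sign of the permutation $(x_1,\dots,x_k)\mapsto(x_J,x_{J^c})$.
\end{definition}

\begin{remark}
By (a), only finitely many of the equations are nontrivial. Those with $i=j$ make $E_{\{i\}}$ a Lie algebroid. For each nonempty $I$ with $i\notin I$, they also give a $2$-representation of it on $\ell_i\colon E_{I\cup\{i\}}\to E_I$. For $n\geq3$ there are further operations, all of them tensors, which couple these $2$-representations. The sums $\sum\rho_i$ and $\sum\ell_i$ make $L$ a split Lie $n$-algebroid in the sense of \cite{BP}. For $n=2$ this is the bicrossproduct of \cite{Jotz}.
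\end{remark}

A decomposition of $E$ identifies the functions on $\Pi E$ with the sections of the graded symmetric algebra of $L^*$. For $x\in\Gamma(L)$, let $\iota_x$ be the contraction with $x$. For a vector field $Z$, define $P(Z)\in\Gamma(L)$ by $\iota_{P(Z)}\eta=(Z\eta)|_M$ for $\eta\in\Gamma(L^*)$. A vector field $Q_i$ of weight $\we_i$ then defines
\begin{equation}\label{derived}
\rho_i(x)f=\iota_xQ_if,\qquad
\ell_i(x_1,\dots,x_k)=P\bigl[\cdots[[Q_i,\iota_{x_1}],\iota_{x_2}],\dots,\iota_{x_k}\bigr].
\end{equation}

We can now state the main theorem, which is proved in \S\ref{sect:proof}.

\begin{theorem}\label{main}
Let $n\geq1$.

{\rm (a)} Let $E$ be an $n$-fold vector bundle over $M$ with a linear Lie algebroid structure in each direction, and choose a decomposition. The following are equivalent.
\begin{enumerate}
\item $E$ is an $n$-fold Lie algebroid.
\item The operations \eqref{derived} form a matched $n$-tuple.
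\item $E$, with its $n$ given structures, is isomorphic to the $n$-fold Lie algebroid of a local $n$-fold Lie groupoid over $M$.
\end{enumerate}
Every matched $n$-tuple on the bundles $E_I$ comes from exactly one $n$-fold Lie algebroid structure on the decomposed $n$-fold vector bundle.

{\rm (b)} The Lie functor is an equivalence from the category of local $n$-fold Lie groupoids to the category of $n$-fold Lie algebroids.
\end{theorem}

Thus the local groupoid in (3) is unique up to a unique isomorphism inducing the identity of $E$. Moreover, every morphism of $n$-fold Lie algebroids, over any smooth map of the bases, is the derivative of exactly one morphism of local $n$-fold Lie groupoids.

\subsection{Matched pairs of 2-representations}
Let $n=2$, and write $A=E_{\{1\}}$, $B=E_{\{2\}}$ and $C=E_{\{1,2\}}$. Condition (a) leaves five operations in each direction. In the notation of \cite{GJMM} they are
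\begin{align*}
\ell_1(c)&=\partial_Bc, & \ell_2(c)&=-\partial_Ac,\\
\ell_1(a_1,a_2)&=[a_1,a_2], & \ell_2(b_1,b_2)&=[b_1,b_2],\\
\ell_1(a,b)&=\nabla_ab, & \ell_2(b,a)&=\nabla_ba,\\
\ell_1(a,c)&=\nabla_ac, & \ell_2(b,c)&=\nabla_bc,\\
\ell_1(a_1,a_2,b)&=R_A(a_1,a_2)b, & \ell_2(b_1,b_2,a)&=-R_B(b_1,b_2)a.
\end{align*}
The minus signs come from the order of $\Pi_1$ and $\Pi_2$.

The equations with $i=j$ say that $A$ and $B$ are Lie algebroids, with $2$-representations on $\partial_B\colon C\to B$ and $\partial_A\colon C\to A$ respectively. For $i\neq j$, equation (T1) is (M1) and (T2) is (M5). Equation (T3) is nontrivial on exactly seven types of arguments:
\[
\begin{array}{c|c|c|c|c|c|c}
c_1,c_2 & a,c & b,c & a,b,c & a_1,a_2,b & b_1,b_2,a & a_1,a_2,b_1,b_2\\ \hline
\text{(M2)}&\text{(M3)}&\text{(M4)}&\text{(M6)}&\text{(M7)}&\text{(M8)}&\text{(M9)}
\end{array}
\]
(We use the numbering of the first arXiv version of \cite{GJMM}.) For example, on $(a,c)$ it reads
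\[
[a,\partial_Ac]+\nabla_{\partial_Bc}a-\partial_A\nabla_ac=0,
\]
and on $(a,b,c)$ it reads
\[
R_A(a,\partial_Ac)b-R_B(b,\partial_Bc)a+\nabla_{\nabla_ab}c-\nabla_{\nabla_ba}c+\nabla_b\nabla_ac-\nabla_a\nabla_bc=0.
\]
So the main theorem of \cite{GJMM} is the equivalence of (1) and (2) for $n=2$. By (3), every matched pair of $2$-representations comes from a local double Lie groupoid.

\subsection{A matched pair with no global integration}
In a \textbf{double Lie groupoid} we require the double source map to be a submersion. As in \cite{Ste07}, we do not require it to be surjective. We make no connectedness assumption, and the total space may be non-Hausdorff. An \textbf{LA-groupoid} is a Lie groupoid in the category of Lie algebroids \cite{Mac92}. It is called an LA-group if the double base is a point.

\begin{theorem}\label{counter}
There is an LA-group $\Omega$ over the Lie group $\C^2$, with double Lie algebroid $(D;A,B;\mathrm{pt})$, such that:
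\begin{enumerate}
\item the Lie algebroids $\Omega\to\C^2$, $D\to A$ and $D\to B$ are integrable;
\item no double Lie groupoid has a double Lie algebroid isomorphic to $D$.
\end{enumerate}
In particular, $\Omega$ is not the LA-groupoid of a double Lie groupoid.
\end{theorem}

\begin{proof}
All the structures below are holomorphic, and we regard them as real ones. The index $\nu$ takes the values $1,2$, and $\lambda_1=1$, $\lambda_2=\sqrt2$.

\medskip\noindent\textbf{The LA-group.}
Let $B$ be the complex Lie algebra with basis $h_\nu,e_\nu$ whose nonzero brackets are $[h_\nu,e_\nu]=e_\nu$, and let $C=\C c$. On the trivial bundle $\Omega=\C^2\times(B\oplus C)$ put
\[
\rho(h_\nu)=x_\nu\partial_{x_\nu},\qquad \rho(e_\nu)=x_\nu^2\partial_{x_\nu},\qquad\rho(c)=0,\qquad
[h_\nu,e_\nu]=e_\nu+\lambda_\nu x_\nu c,
\]
the other brackets of basis sections being zero. In the odd coordinates $\eta_\nu,\eps_\nu,\kappa$ dual to $h_\nu,e_\nu,c$, the corresponding vector field is
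\[
Qx_\nu=x_\nu\eta_\nu+x_\nu^2\eps_\nu,\quad Q\eta_\nu=0,\quad Q\eps_\nu=-\eta_\nu\eps_\nu,\quad Q\kappa=-\sum_\nu\lambda_\nu x_\nu\eta_\nu\eps_\nu .
\]
It squares to zero, so $\Omega$ is a Lie algebroid.

The additive group $\C^2$ acts linearly on $B$ by $x\cdot h_\nu=h_\nu$ and $x\cdot e_\nu=e_\nu+2x_\nu h_\nu$. Define a groupoid $\Omega\rra B$ by
\begin{gather*}
\src(x,b,w)=b,\qquad\tgt(x,b,w)=x\cdot b,\\
(x',x\cdot b,w')\,(x,b,w)=(x'+x,b,w'+w).
\end{gather*}
The source and the unit are clearly Lie algebroid morphisms. We drop the index $\nu$. The target is given by $\eta'=\eta+2x\eps$ and $\eps'=\eps$, and it is a morphism because $Q\eta'=0$ and $Q\eps'=-\eta'\eps'$. On composable pairs we have
\begin{align*}
Q(x'+x)&=x'\eta'+x'^2\eps'+x\eta+x^2\eps=(x'+x)\eta+(x'+x)^2\eps,\\
Q(\kappa'+\kappa)&=-\textstyle\sum\lambda\,(x'+x)\,\eta\eps .
\end{align*}
So the multiplication is a morphism, and hence so is the inversion. Thus $\Omega$ is an LA-group.

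Let $D$ be its double Lie algebroid. The side $A=\C^2$ is abelian, with basis $f_\nu$. On basis elements, the nonzero terms of the matched pair are
\[
\nabla_{h_\nu}f_\nu=-f_\nu,\qquad\nabla_{f_\nu}e_\nu=-2h_\nu,\qquad R_B(h_\nu,e_\nu)f_\nu=-\lambda_\nu c .
\]
Thus $A\bowtie B\cong\mathfrak{sl}_2(\C)\oplus\mathfrak{sl}_2(\C)$, and $R_B$ is a combination of the two Cartan $3$-forms.

\medskip\noindent\textbf{Proof of (1).}
The Lie algebroid $D\to B$ is integrated by $\Omega\rra B$. The orbits of $\Omega\to\C^2$ and of $D\to A$ are products of copies of $\{0\}$ and $\C^\times$. A Lie algebroid whose orbits all have trivial $\pi_2$ has trivial monodromy groups, and is therefore integrable \cite{CF}.

\medskip\noindent\textbf{Proof of (2).}
Suppose that $S$ is a double Lie groupoid with double Lie algebroid $D$. Let $G$ and $H$ be its side groups, with Lie algebras $A$ and $B$. The order of the two differentiations is immaterial \cite{Mac00}. So the Lie algebroid $\Omega'$ of $S\rra G$ is an LA-group $\Omega'\rra B$ with double Lie algebroid $D$.

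A morphism of double Lie algebroids integrates to a morphism of LA-groupoids when the domain is source-simply connected \cite[Theorem 3.14]{BCH22}. The source fibres of $\Omega\rra B$ are vector spaces. Hence the identity of $D$ integrates to a morphism of LA-groupoids $F\colon\Omega\to\Omega'$. It is the identity on the core $C$. Since $(x,0,c)=(0,0,c)(x,0,0)$, we have $F(x,0,c)\neq0$ for every $x$.

An $\Omega$-path is a path $a$ in $\Omega$ such that $\rho(a)$ is the velocity of the base path. There is a unique path in a source fibre of $S\rra G$ which starts at a unit and has right logarithmic derivative $F\circ a$. Let $\hol(a)\in S$ be its end point. We need two properties.
\begin{enumerate}
\item[(H1)] If $\phi\colon TY\to\Omega$ is a Lie algebroid morphism and $\gamma$ is a contractible loop in $Y$, then $\hol(\phi\circ\dot\gamma)$ is a unit of $S\rra G$.
\item[(H2)] If the $\Omega$-paths $a'$ and $a$ are pointwise composable in $\Omega\rra B$, then $\hol(a'a)=\hol(a')\ast\hol(a)$, where $\ast$ is the product of $S\rra H$.
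\end{enumerate}
For (H1), integrate $F\circ\phi$ to the fundamental groupoid of $Y$. For (H2), let $g'$ and $g$ be the two paths in $S$. The source of $g'$ and the target of $g$ in $H$ start at the identity and have the same logarithmic derivative, so they coincide. By the interchange law, $g'\ast g$ has logarithmic derivative $F(a')F(a)=F(a'a)$.

Now fix $\nu$. For $y\in\C$ define points $x,x''\in\C^2$ by
\[
x_\nu=\frac{-1}{1+y},\qquad x''_\nu=\frac1{1-y},
\]
the other coordinate being constant, equal to $-1$ for $x$ and to $1$ for $x''$. Both functions solve $dx_\nu=x_\nu^2\,dy$. The section $e_\nu$ spans the action algebroid of an abelian Lie algebra, and $dy$ is closed. Hence the form $e_\nu\,dy$ defines Lie algebroid morphisms
\[
\phi\colon T(\C\setminus\{-1\})\to\Omega\ \text{ over }x,\qquad
\phi''\colon T(\C\setminus\{1\})\to\Omega\ \text{ over }x''.
\]
On $Y=\C\setminus\{\pm1\}$ we have $\phi''=\phi'\phi$ in $\Omega\rra B$, where
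\[
\phi'=(e_\nu+2x_\nu h_\nu)\,dy\quad\text{over}\quad x'=x''-x,\qquad x'_\nu=\frac2{1-y^2}.
\]

Let $\gamma$ be the commutator of two simple loops $\gamma_+,\gamma_-$ in $Y$, based at $0$, around $1$ and $-1$ respectively. This is the Pochhammer contour. It is contractible in $\C\setminus\{1\}$ and in $\C\setminus\{-1\}$. By (H1), $\hol(\phi\circ\dot\gamma)$ and $\hol(\phi''\circ\dot\gamma)$ are units of $S\rra G$. These units form a subgroupoid for $\ast$. So (H2) shows that
\begin{equation}\label{trivialhol}
\hol(\phi'\circ\dot\gamma)\ \text{ is a unit.}
\end{equation}

We compute this element in a second way. The map $x'$ takes values in $U=(\C^\times)^2$, and $x'(0)=(2,2)$ for both values of $\nu$. Over $U$, the bundle $\Omega$ has the frame $h_\nu$, $k_\nu=e_\nu/x_\nu-h_\nu$, $c$. Its only nonzero brackets are
\[
[h_\nu,k_\nu]=\lambda_\nu c,
\]
and $k_\nu$ and $c$ have zero anchor. So $\Omega|_U$ is the Lie algebroid of the action groupoid $N\ltimes U$, where $N$ is the simply connected complex Heisenberg group of dimension five. The restriction of $F$ therefore integrates to a morphism $N\ltimes U\to S$.

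At the point $x'$ we have $e_\nu=x'_\nu(h_\nu+k_\nu)$. Hence
\[
\phi'=-(h_\nu+k_\nu)\frac{dy}{y-1}-(h_\nu-k_\nu)\frac{dy}{y+1}.
\]
Modulo the centre of $N$, the holonomy of this form along $\gamma_\pm$ is $\exp(-2\pi i(h_\nu\pm k_\nu))$. The holonomy along $\gamma$ is the commutator of these two elements. Up to inversion it equals
\[
\exp\bigl((2\pi i)^2[h_\nu+k_\nu,h_\nu-k_\nu]\bigr)=\exp(8\pi^2\lambda_\nu c).
\]

Put $\zeta=F((2,2),0,c)$, a nonzero element of an isotropy Lie algebra of $S\rra G$. By \eqref{trivialhol}, $\exp(8\pi^2\lambda_\nu\zeta)=1$ for $\nu=1,2$. The one-parameter subgroup $t\mapsto\exp(t\zeta)$ is thus trivial on the dense set $8\pi^2(\mathbb Z+\sqrt2\,\mathbb Z)$. This contradicts $\zeta\neq0$.
\end{proof}

\section{Proof of the theorem}\label{sect:proof}

The equivalence of (1) and (2) is proved in \S\ref{sub:derived}. The remaining work is to show that \eqref{onestep} is an equivalence of categories. In \S\ref{sub:mc} we construct the space of arrows and establish its universal property. In \S\ref{sub:lift} we lift the other homological vector fields to it. The multiplication is obtained in \S\ref{sub:groupoid}.

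\subsection{The matching equations}\label{sub:derived}

\begin{proposition}\label{operations}
The formulas \eqref{derived} give a bijection between vector fields of weight $\we_i$ on $\Pi E$ and systems of $i$-operations. Under this bijection, $[Q_i,Q_j]=0$ if and only if {\rm (T1)--(T3)} hold for the pair $(i,j)$.
\end{proposition}

\begin{proof}
The contractions commute with one another, so $\ell_i$ is graded symmetric. Condition (a) follows by counting weights. For $f\in C^\infty(M)$, the function $Q_if$ lies in $\Gamma(E_{\{i\}}^*)$. Condition (b) follows from this and from the identity $[Z,f\iota_y]=f[Z,\iota_y]+Z(f)\iota_y$.

Choose a local frame of $L$, with dual coordinates $\xi^\alpha$. Up to signs, the values of $\ell_i$ on frame elements are the Taylor coefficients of the functions $Q_i\xi^\alpha$. Together with $\rho_i$, these coefficients determine $Q_i$ and can be prescribed freely, subject to the weights. A system of $i$-operations is in turn determined by $\rho_i$ and its values on a frame. So we have a bijection locally, and the local vector fields glue by uniqueness.

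Let $\eta\in\Gamma(E_{\{j\}}^*)$. Let $x,y$ be sections of $\bigoplus_kE_{\{k\}}$ and $w$ a section of $\bigoplus_{|I|=2}E_I$. Expanding \eqref{derived} gives
\[
\iota_wQ_i\eta=-\eta(\ell_i(w)),\qquad
\iota_y\iota_xQ_i\eta=\rho_i(x)\eta(y)-\rho_i(y)\eta(x)-\eta(\ell_i(x,y)).
\]
Put $\eta=Q_jf$ and add the same equations with $i$ and $j$ exchanged. This shows that $[Q_i,Q_j]$ annihilates $C^\infty(M)$ if and only if (T1) and (T2) hold.

The map $Z\mapsto\iota_{P(Z)}$ projects the Lie superalgebra of vector fields onto an abelian subalgebra. Its kernel, the fields tangent to $M$, is a subalgebra. In this situation Voronov's theorem \cite{Vor05} states that the Jacobiators of the higher derived brackets of an odd element $\Delta$ are the higher derived brackets of $\Delta^2$. Apply it to $Q_i+Q_j$, to $Q_i$ and to $Q_j$, and subtract. The left-hand side of (T3) is then
\[
P\bigl[\cdots[[Q_i,Q_j],\iota_{x_1}],\dots,\iota_{x_k}\bigr].
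\]
If $[Q_i,Q_j]$ annihilates $C^\infty(M)$, the vanishing of all these expressions is equivalent to the vanishing of all its Taylor coefficients, and so to $[Q_i,Q_j]=0$.
\end{proof}

\subsection{Maurer--Cartan spaces}\label{sub:mc}
For the moment we keep only the last vector field, and we allow the first $r$ weights to be arbitrary. Put $\we=\we_{r+1}$.

A \textbf{graded algebroid} is an $(r+1)$-graded germ $\cE$ with a homological vector field $Q$ of weight $\we$, whose coordinates $(x^a,\xi^k)$ have last weights $0$ and $1$ respectively. The functions of last weight zero define an $r$-graded germ $\cF$, the \textbf{base} of $\cE$. A \textbf{$Q$-morphism} is a morphism intertwining the homological vector fields. It induces a map of bases, which we denote by a subscript $0$. For instance, $(\sT\cY,d)$ is a graded algebroid with base $\cY$.

\begin{definition}
A \textbf{Maurer--Cartan space} for $\cE$ is a microbundle $(q,u)\colon\cP\rightleftarrows\cF$ with a $Q$-morphism $\theta\colon\sT\cP\to\cE$, such that:
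\begin{enumerate}
\item the base map $\tau=\theta_0$ satisfies $\tau u=\id$;
\item in microbundle coordinates $(x,v)$ on $\cP$, we have $\theta^*\xi^k=dv^l\,\theta^k_l(x,v)$ with an invertible matrix $(\theta^k_l)$.
\end{enumerate}
\end{definition}

For a local groupoid $\cG$, the pair $(\cG,\theta_\cG)$ is a Maurer--Cartan space for $\Lie\cG$, with $q=\src$ and $\tau=\tgt$. We sum over repeated indices.

\begin{lemma}\label{existence}
Every graded algebroid has a Maurer--Cartan space. It can be chosen multilinear if $\cE$ is multilinear.
\end{lemma}

\begin{proof}
Let $\cP\to\cF$ be the vector bundle obtained from $\cE\to\cF$ by lowering the weights of the fibre coordinates by $\we$. Its fibre coordinates $v^k$ transform like the $\xi^k$. It is multilinear if $\cE$ is.

The vector fields on $\cE$ of last weight $-1$ form a locally free module over the functions on $\cF$, with local basis $\partial/\partial\xi^k$. This module is generated by finitely many homogeneous global fields $\iota_1,\dots,\iota_N$, each having the weight of some $\partial/\partial\xi^k$. To see this, take finite spanning families for the vector bundles obtained by restriction to the body, and lift them by a partition of unity.

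Write the weight of $\iota_\alpha$ as $-\we-\mu_\alpha$. Let $V$ be the graded vector space with coordinates $w^\alpha$ of weight $\mu_\alpha$, regarded as a microbundle over a point. On $\cE\times\sT V$ consider
\[
Z=[Q+d,\;w^\alpha\iota_\alpha].
\]
This field has weight zero, commutes with $Q+d$, and annihilates $w^\alpha$ and $dw^\alpha$. Along $w=0$ it equals $dw^\alpha\iota_\alpha$, so the induced field on the body vanishes there. By (ODE), its time-one flow $\Phi$ is defined near $w=0$, and $\Phi$ commutes with $Q+d$.

The field $Q$ vanishes along $\xi=0$. So the inclusion of $\cF\times\sT V=\sT(\cF\times V)$ in $\cE\times\sT V$ is a $Q$-morphism. Composing it with $\Phi$ and with the projection to $\cE$, we obtain a $Q$-morphism $\theta'\colon\sT(\cF\times V)\to\cE$. Along $w=0$ it is given by
\[
\theta'^*x^a=x^a,\qquad\theta'^*\xi^k=dw^\alpha\,\iota_\alpha(\xi^k).
\]

The formula $p^*v^k=w^\alpha\iota_\alpha(\xi^k)$ defines a fibrewise surjective vector bundle map $p\colon\cF\times V\to\cP$. It has linear right inverses locally, and hence a global one $j$, by a partition of unity. Put $\theta=\theta'\circ\sT j$. Along $v=0$ we have $\theta^*x^a=x^a$ and $\theta^*\xi^k=dv^k$. So the germ of $(\cP,\theta)$ is a Maurer--Cartan space.
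\end{proof}

\begin{lemma}\label{universal}
Let $(\cP,\theta)$ be a Maurer--Cartan space for $\cE$, and let $\cY\to\cS$ be a microbundle of $r$-graded germs. For every $Q$-morphism $\phi\colon\sT\cY\to\cE$ there is a unique morphism of microbundles $f\colon\cY\to\cP$ with $\theta\circ\sT f=\phi$. It covers $\phi_0u\colon\cS\to\cF$.
\end{lemma}

\begin{proof}
The last statement follows from $\tau f=\phi_0$ and $\tau u=\id$. It suffices to prove existence and uniqueness near each point of the support, since the local solutions then glue. Choose microbundle coordinates $(z,y)$ on $\cY$.

For any $Q$-morphism $\psi\colon\sT\cY\to\cE$, write $\psi^*\xi^k=dy^\alpha\psi^k_\alpha(z,y)$, and put
\[
a^k_t=y^\alpha\psi^k_\alpha(z,ty),\qquad 0\le t\le1 .
\]
We claim that $\psi$ is determined by $\psi_0u$ and the functions $a_t^k$.

Pull $\psi$ back along $(z,y,t)\mapsto(z,ty)$, treating $t$ as a further fibre coordinate. The resulting $Q$-morphism sends $x^a$ to a function $x^a_t$, and $\xi^k$ to a form $\xi^k_t+dt\,a^k_t$, where $\xi_t^k$ does not involve $dt$. The coefficients of $dt$ in the $Q$-morphism equations are
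\[
\dot x^a_t=a^k_t\,\frac{\partial(Qx^a)}{\partial\xi^k}(x_t),\qquad
\dot\xi^l_t=d_ya^l_t+a^k_t\,\frac{\partial(Q\xi^l)}{\partial\xi^k}(x_t,\xi_t).
\]
The initial values are $x_0=\psi_0(z,0)$ and $\xi_0=0$. At $t=1$ we recover $\psi$. The claim thus follows from (ODE).

Now let $f_0=\phi_0u$. A morphism of microbundles over $f_0$ has the form $f(z,y)=(f_0(z),v(z,y))$ with $v(z,0)=0$. Put $v_t=v(z,ty)$. The $Q$-morphism $\psi=\theta\circ\sT f$ has $\psi_0u=f_0$ and $a^k_t=\dot v^l_t\,\theta^k_l(f_0(z),v_t)$. By the claim, $\psi=\phi$ if and only if
\begin{equation}\label{radial}
\dot v^l_t\,\theta^k_l(f_0(z),v_t)=y^\alpha\phi^k_\alpha(z,ty),\qquad v_0=0 .
\end{equation}

Since $(\theta^k_l)$ is invertible, \eqref{radial} is a system of the type in (ODE). This proves uniqueness. For $y=0$ the solution is zero, so for $y$ near $0$ there is a solution $v_t(z,y)$ on $[0,1]$. By uniqueness of solutions, $v_t(z,sy)=v_{st}(z,y)$ for $0\le s\le1$. Hence $v(z,y)=v_1(z,y)$ satisfies $v(z,ty)=v_t(z,y)$, and it defines the required $f$.
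\end{proof}

\subsection{Lifting the other vector fields}\label{sub:lift}
Let $f$ and $\phi$ be as in Lemma \ref{universal}. A derivation $Z$ along $f$ sends functions on $\cP$ to functions on $\cY$. We call it \textbf{admissible} if there is a derivation $Z_0$ along $f_0$ such that
\[
Zq^*=q^*Z_0,\qquad u^*Z=Z_0u^*.
\]
It then extends uniquely to a derivation $\sT Z$ along $\sT f$ which commutes with $d$ in the graded sense.

\begin{lemma}\label{linearised}
Let $0\ne\mu\in\N^r$. The map $Z\mapsto\sT Z\circ\theta^*$ is a bijection from the admissible derivations of weight $\mu$ along $f$ to the derivations $W$ of weight $\mu$ along $\phi$ which satisfy $dW=(-1)^{|\mu|}WQ$.
\end{lemma}

\begin{proof}
For a graded germ $\cX$, let $T[\mu]\cX$ be its tangent bundle with the fibre weights raised by $\mu$. To each coordinate $z$ we thus adjoin a coordinate $\delta z$, where $\delta$ has weight $\mu$. A morphism into $T[\mu]\cX$ is a morphism into $\cX$ together with a derivation of weight $\mu$ along it.

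Extending $Q$ by $[Q,\delta]=0$ makes $T[\mu]\cE$ a graded algebroid with base $T[\mu]\cF$. Likewise, the rule $[d,\delta]=0$ identifies $T[\mu]\sT\cP$ with $\sT(T[\mu]\cP)$. The pair $(T[\mu]\cP,T[\mu]\theta)$ is then a Maurer--Cartan space for $T[\mu]\cE$. Indeed, its matrix is block triangular, and its diagonal blocks are $(\theta^k_l)$ up to signs.

The morphisms of microbundles $\cY\to T[\mu]\cP$ lifting $f$ are the admissible derivations $Z$. The $Q$-morphisms $\sT\cY\to T[\mu]\cE$ lifting $\phi$ are the derivations $W$ in the statement. Now apply Lemma \ref{universal} to $T[\mu]\cP$. The morphism associated with $(\phi,W)$ lifts $f$, by the uniqueness statement for $\cP$.
\end{proof}

Let $\cE$ be an object of $\sQ_{r+1}$, regarded as a graded algebroid with $Q=Q_{r+1}$. Its base $\cF$ is an object of $\sQ_r$. We say that $(\cP,\theta)$ is a \textbf{Maurer--Cartan space in $\sQ_r$} if $\cP\to\cF$ is a microbundle in $\sQ_r$ and $\theta$ is a morphism in $\sQ_{r+1}$.

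\begin{proposition}\label{key}
Every object $\cE$ of $\sQ_{r+1}$ has a Maurer--Cartan space in $\sQ_r$. Let $(\cP,\theta)$ be any such space, and let $\cY$ be a microbundle in $\sQ_r$. Then $f\mapsto\theta\circ\sT f$ is a bijection from the morphisms of microbundles $\cY\to\cP$ in $\sQ_r$ to the morphisms $\sT\cY\to\cE$ in $\sQ_{r+1}$.
\end{proposition}

\begin{proof}
Take a multilinear $(\cP,\theta)$ from Lemma \ref{existence}. For $j\le r$ we have $[Q_j,Q]=0$. So Lemma \ref{linearised} applies with $f=\id$, $\phi=\theta$ and $W=\theta^*Q_j$. It gives a unique admissible vector field $\widetilde Q_j$ on $\cP$, of weight $\we_j$, such that
\[
\sT\widetilde Q_j\circ\theta^*=\theta^*Q_j .
\]
In particular $\widetilde Q_j\tau^*=\tau^*Q_j$. The field induced on $\cF$ is therefore
\[
(\widetilde Q_j)_0=(\widetilde Q_j)_0\,u^*\tau^*=u^*\widetilde Q_j\tau^*=Q_j .
\]
The commutator $[\widetilde Q_i,\widetilde Q_j]$ is admissible of weight $\we_i+\we_j$, and corresponds to $\theta^*[Q_i,Q_j]=0$. It vanishes by Lemma \ref{linearised}. So $(\cP,\theta)$ is a Maurer--Cartan space in $\sQ_r$.

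Now let $(\cP,\theta)$ be any such space, with vector fields $\widetilde Q_j$. Let $\phi\colon\sT\cY\to\cE$ be a morphism in $\sQ_{r+1}$, and let $f$ be given by Lemma \ref{universal}. The difference $Q_j^{\cY}f^*-f^*\widetilde Q_j$ is an admissible derivation along $f$. It corresponds to $\sT Q_j^{\cY}\,\phi^*-\phi^*Q_j=0$, and so it vanishes. Hence $f$ is a morphism in $\sQ_r$.
\end{proof}

\subsection{The groupoid structure}\label{sub:groupoid}

\begin{proposition}\label{step}
For every $r\geq0$, the functor $\Lie\colon\Gpd(\sQ_r)\to\sQ_{r+1}$ is an equivalence of categories.
\end{proposition}

\begin{proof}
\emph{The functor is fully faithful.} Let $\phi\colon\Lie\cG\to\Lie\cH$ be a morphism. A groupoid morphism $f$ with $\Lie f=\phi$ is a morphism of microbundles satisfying
\begin{equation}\label{lie2}
\theta_\cH\circ\sT f=\phi\circ\theta_\cG .
\end{equation}
By Proposition \ref{key}, there is exactly one morphism of microbundles $f$ with this property. It covers $\phi_0$, and taking base maps in \eqref{lie2} gives $\tgt f=\phi_0\tgt$.

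Consider the two maps $\cG_2\to\cH$ given by
\[
(g,h)\mapsto f(gh)f(h)^{-1}\qquad\text{and}\qquad(g,h)\mapsto f(g).
\]
Both are morphisms of microbundles over $\phi_0\tgt$. By \eqref{lie2} and the right invariance of $\theta_\cG$ and $\theta_\cH$, both pull $\theta_\cH$ back to $\phi\circ\theta_\cG\circ\sT\pr_1$. Hence they are equal, and $f$ is a groupoid morphism. Restricting \eqref{lie2} to the units gives $\Lie f=\phi$.

\medskip
\emph{The functor is essentially surjective.} Let $(\cP,\theta)$ be a Maurer--Cartan space in $\sQ_r$ for $\cE$, and write $1_x=u(x)$. Let $\cP^{[k]}$ be the $k$-fold fibre product of $q\colon\cP\to\cF$ with itself.

Regard $\cP^{[2]}$ as a microbundle over $\cP$, with projection $(g,h)\mapsto h$ and the diagonal as section. Apply Proposition \ref{key} to $\theta\circ\sT\pr_1$. We obtain a morphism $\operatorname{div}\colon\cP^{[2]}\to\cP$, written $(g,h)\mapsto g/h$, such that
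\begin{equation}\label{division}
\begin{gathered}
\theta\circ\sT\operatorname{div}=\theta\circ\sT\pr_1,\\
q(g/h)=\tau h,\qquad\tau(g/h)=\tau g,\qquad h/h=1_{\tau h}.
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{divaxioms}
g/1_{qg}=g,\qquad (g/k)/(h/k)=g/h .
\end{equation}

The map $g\mapsto g/1_{qg}$ is an endomorphism of the microbundle $\cP$ which preserves $\theta$. So it is the identity. For the second equation, regard $\cP^{[3]}$ as a microbundle over $\cP^{[2]}$, with projection $(g,h,k)\mapsto(h,k)$ and section $(h,k)\mapsto(h,h,k)$. By \eqref{division}, both sides are morphisms of microbundles $\cP^{[3]}\to\cP$ over $(h,k)\mapsto\tau h$, and both pull $\theta$ back to $\theta\circ\sT\pr_1$. So they are equal.

Define $h^{-1}=1_{qh}/h$, and $gh=g/h^{-1}$ for $qg=\tau h$. From \eqref{division} and \eqref{divaxioms} we get
\[
(h/k)^{-1}=(k/k)/(h/k)=k/h .
\]
It follows that
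\[
(h^{-1})^{-1}=h,\qquad gh^{-1}=g/h,\qquad (gh)/h=g,\qquad (g/k)(k/h)=g/h .
\]
The unit and inverse laws are now immediate. For associativity, put $b=hk$ and $a=gb$. Then $gh=(a/b)(b/k)=a/k$, and so
\[
(gh)k=(a/k)(k/1_{qk})=a=g(hk).
\]
Thus $\cP\rra\cF$ is an object of $\Gpd(\sQ_r)$, with source $q$ and target $\tau$.

The first equation in \eqref{division} says that $\theta$ is right-invariant. Hence $\theta=\bar\theta\circ\theta_\cP$, where $\bar\theta\colon\Lie\cP\to\cE$ is the restriction of $\theta$ to the units. The two conditions defining a Maurer--Cartan space say that $\bar\theta$ is an isomorphism of graded germs. It intertwines all $r+1$ vector fields, because $\theta$ and $\theta_\cP$ do so and $\theta_\cP^*$ is injective. So $\Lie\cP\cong\cE$ in $\sQ_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An equivalence $\sC\to\sC'$ which preserves supports preserves and reflects fibre products, microbundles and the groupoid axioms. It therefore induces an equivalence $\Gpd(\sC)\to\Gpd(\sC')$, which again preserves supports. By Proposition \ref{step}, every arrow in \eqref{chain} is thus an equivalence.

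Each arrow preserves the support and the body of the lowest vertex. So the composite restricts to an equivalence between the objects for which these two coincide. On the left, these are the local $n$-fold Lie groupoids. On the right they are the $n$-fold Lie algebroids, by Lemma \ref{dictionary}. This proves (b), and with it the equivalence of (1) and (3).

The equivalence of (1) and (2), and the last assertion of (a), follow from Lemma \ref{dictionary} and Proposition \ref{operations}.
\end{proof}

\end{document}
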